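\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ke}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\WmodG}{W/\!\!/\G}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Big $I$-functions and two-pointed quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

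\begin{abstract}
We give a short proof of the theorem of Ciocan-Fontanine and Kim that the big $I$-function of a GIT quotient with a good torus action lies on Givental's Lagrangian cone. The proof shows that the two-point descendant series depends on the stability condition only through one scalar series for each fixed point. It covers all weighted stability conditions and convex twists, and needs no hypothesis on the $1$-dimensional orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\WmodG$ be a nonsingular GIT quotient of an affine variety, with an action of a torus $\T$. In \cite{BigI}, Ciocan-Fontanine and Kim attach a series $\JJ^{\theta,\ke}$ to each stability condition $(\theta,\ke)$ on quasimaps with weighted markings. At one extreme it is the $J$-function of Gromov--Witten theory. At the other it is their big $I$-function, which often has a closed form. Their main result \cite[Theorem 3.3]{BigI} places all these series on the Lagrangian cone of $X$, provided that the fixed points and the $1$-dimensional orbits of $\T$ are isolated.

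Their proof follows \cite{CKg0}, which develops Givental's method \cite{G1}. One derives a recursion for the poles in $z$, proves a polynomiality property on graph spaces, constructs order by order a point of the cone with the right initial terms, and concludes by a uniqueness lemma. A related approach characterizes the points of the cone by their poles \cite{Brown}. Wall-crossing formulas are now also known without a torus action. They rest on Zhou's master space of curves with entangled tails \cite{Zhou} and, for light markings, on a second master space; see \cite{GZZ}, which extends work of Pinharry.

In this paper we compare the two theories directly. Consider a $\T$-fixed quasimap of genus zero with two heavy markings, and the chain of components joining them. Cut the chain wherever the weight of $\T$ changes. The pieces of nonzero weight are stable maps to $X$, whatever the stability condition. The pieces of weight zero at a fixed point $\mu$ form a complicated space $B_\mu$, since they carry all the base points, light markings and side branches. But only the integrals of the two $\psi$-classes over $B_\mu$ are needed, and after normalization a divisor relation forces these to be
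\[
\frac{u_\mu^{a+b+1}}{a!\,b!\,(a+b+1)},\qquad a,b\ge 0,
\]
for a single series $u_\mu$. In Gromov--Witten theory the $u_\mu$ are coordinates on the space of primary insertions $\tau$. For a suitable $\tau$, the two localization sums therefore agree term by term, and the quasimap $S$-operator is \emph{equal} to the Gromov--Witten operator $S_\tau$. One localization on the graph space finishes the proof. The pole recursion, the polynomiality lemma, the uniqueness lemma and the unitarity of the quasimap $S$-operator are not needed, and no new moduli space is constructed.

The ingredients have a history. In Gromov--Witten theory the $u_\mu$ are Givental's canonical coordinates, and the evaluation of the vertex terms by means of them is his \cite{G1,G2}; see \cite{Mil} for a recent resummation of the graph sum in these coordinates. Exponential formulas for quasimap vertices appear in \cite{CZ,KL}. That the edge terms do not depend on stability is a key observation of \cite{CKg0}. Cutting at nodes of nonzero smoothing weight is the broken/unbroken decomposition of \cite{OP}, and the divisor relation is that of Lee and Pandharipande \cite{LP}. The graph space computation in \S\ref{Pseries} is the one used in \cite{CKg0,BigI}. Our contribution is the term-by-term matching, with the divisor relation supplying the vertex formula for all stability conditions at once. We take only definitions from \cite{BigI}. The results quoted without proof are the foundational ones stated in \S\ref{moduli}, \S\ref{tools} and \S\ref{cone}.

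\section{Weighted Stable Quasimaps}

We work over $\CC$, and all curves have genus zero. Cohomology has rational coefficients. All classes, including $\psi$-classes and Euler classes $\eu(\cdot)$, are equivariant.

\subsection{Moduli spaces}\label{moduli}
Let a reductive group $\G$ act on an affine variety $W$ with at worst l.c.i.\ singularities. Let $\theta$ be a rational character whose semistable locus $W^{ss}$ is nonsingular and has trivial stabilizers, and put $X=W^{ss}/\G\subset[W/\G]$. Fix a positive multiple $L$ of the $\QQ$-line bundle $L_\theta$ on $[W/\G]$ which comes from an integral character. A torus $\T$ acts on $W$ and commutes with $\G$.

Let $0<\ke\le1$ be rational. Consider a nodal curve $C$ with smooth points $x_1,\dots,x_m$ (the \emph{heavy} markings) and $y_1,\dots,y_k$ (the \emph{light} markings), and a map $f:C\to[W/\G]$. Points not sent to $X$ are \emph{base points}; they must be finite in number and smooth. These data are \emph{$(\theta,\ke)$-stable} if $\omega_C(\sum x_i+\ke\sum y_j)\otimes f^*L_\theta$ is ample and
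\[
\ell_\theta(p)+\#\{i:x_i=p\}+\ke\,\#\{j:y_j=p\}\le1
\]
at each smooth point $p$. Here $\ell_\theta(p)\geq 0$ is the length of \cite[\S2.1]{BigI}, which is positive exactly at base points. In particular, \emph{base points and light markings avoid the nodes and the heavy markings}.

We allow the asymptotic conditions, in which $\theta$ is very small or very large, or $\ke$ is very small. In any bounded range of degrees they agree with ordinary ones. Very large $\theta$ together with $\ke=1$ gives stable maps to $X$; we call this the \emph{Gromov--Witten condition}.

Let $Q_{m|k}(\beta)$ be the moduli stack of $(\theta,\ke)$-stable quasimaps of class $\beta\in\mathrm{Hom}(\mathrm{Pic}[W/\G],\mathbb Z)$. The \emph{graph space} $QG_{m|k}(\beta)$ parametrizes such data with a degree one map $\varphi:C\to\PP^1$, ampleness being waived on the component $C_0$ that maps onto $\PP^1$.

A light marking is the same as a degree one quasimap to $[\CC/\CC^*]$, so these are moduli stacks of the kind constructed in \cite[Theorem 7.1.6]{CKM}. They are Deligne--Mumford stacks, proper over the affine quotient, and so the evaluation maps $ev_i$ to $X$ at heavy markings are proper. They have perfect obstruction theories, which restrict to the usual one on maps to $X$. At light markings there are evaluation maps $\hat{ev}_j$ to $[W/\G]$. A nonzero effective class has $\beta(L)>0$, and each value of $\beta(L)$ is taken by finitely many effective classes \cite[Lemma 3.2.1, Remark 3.2.10]{CKM}.

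\subsection{Splitting and localization}\label{tools}
We use two standard properties of virtual classes.

First, distribute the markings and the class between the two sides of a node. Let $Q'$ and $Q''$ be the moduli spaces of the two sides, with the node as a heavy marking, and let $\gl:Q'\times_XQ''\to Q$ be the gluing map. The corresponding virtual boundary divisor $D$ satisfies
\begin{equation}\label{split}
D\cap[Q]^\vir=\gl_*\Delta^!\bigl([Q']^\vir\times[Q'']^\vir\bigr),
\end{equation}
where $\Delta$ is the diagonal of $X$; see \cite{Beh} and \cite[\S2.3.3]{CKg}. In all cases below $\gl$ is a closed embedding, and then $\gl^*D=-\psi'-\psi''$, where $\psi',\psi''$ are the cotangent classes of the two branches.

Second, push-forward from the fixed locus of a torus is an isomorphism on localized equivariant Chow groups \cite{Kr,AKLPR}. It sends $\sum_Z[Z]^\vir/\eu(N_Z^\vir)$, summed over the fixed components, to the virtual class \cite{GP}. Hence \eqref{split} can be read one fixed component at a time. The term of $Z$ depends only on an invariant neighborhood of $Z$ with its obstruction theory.

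\subsection{A divisor relation}
The \emph{degree} of a quasimap is the degree $\beta(L)+k$ of the line bundle
\[
M:=f^*L\otimes\cO_C(y_1+\dots+y_k).
\]
Let $Q_d$ be the disjoint union of the spaces $Q_{2|k}(\beta)$ of degree $d$, and from now on let $Q=\coprod_d Q_d$. Since $\omega_C(x_1+x_2)$ has degree zero, stability forces $d>0$.

For $0<j<d$, let $D_j$ be the boundary divisor of $Q_d$ on which a node separates $x_1$ from $x_2$ and the side of $x_2$ has degree $j$. A curve has at most one such node, because the part between two of them would be a point of $Q_0$.

\begin{Lemma}[cf.\ \cite{LP}]\label{divisor}
On $Q_d$ we have
\[
d\,\psi_1=ev_2^*c_1(L)-ev_1^*c_1(L)+\sum_{0<j<d}jD_j .
\]
\end{Lemma}

\begin{proof}
Work on the smooth stack of two-pointed prestable curves with a line bundle $M$ of degree $d$. Each node cuts off a subcurve not containing $x_1$, which we say lies \emph{beyond} it. Over the branch of the boundary where the node persists, these subcurves form a divisor in the universal curve. Let $A$ be the sum of these divisors, each multiplied by the degree of $M$ on the subcurve.

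For a component $C_v$ of a fiber, let $d_v$ be the degree of $M$ on $C_v$ and everything beyond it. The degree of $A-dx_1$ on $C_v$ is $-d_v+\sum d_{v'}$, summed over the components immediately beyond $C_v$. This equals $-\deg M|_{C_v}$. Thus $M(A-dx_1)$ has degree zero on all components, and in genus zero it is therefore pulled back from the base. Equating its restrictions to $x_1$ and $x_2$ gives
\[
x_1^*c_1(M)+d\,\psi_1=x_2^*c_1(M)+\sum_j jD_j .
\]
Now pull back to $[Q_d/\T]$, where $x_i^*M=ev_i^*L$.
\end{proof}

\section{The big $\JJ$-functions}

From now on \emph{the fixed locus $X^\T$ is assumed to be finite}.

\subsection{Twisting}\label{twist}
Let $E$ be a representation of $\T\times\G$, and write $E$ also for the induced vector bundle on $[W/\G]$. The untwisted theory is the case $E=0$. As in \cite[\S3.3]{BigI}, assume that $R^1\pi_*f^*E=0$ on the $(\theta,\ke)$-stable moduli spaces and graph spaces, where $\pi$ is the universal curve.

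It follows that $f^*E$ is globally generated and has no $H^1$, both for these quasimaps and for stable maps. Indeed, in genus zero it suffices to check global generation on each component. Precomposing a component with a double cover unramified over the base points gives a point of a graph space. Every summand $\cO(a)$ of $f^*E$ thus has $2a\ge-1$, so $a\geq 0$.

Following \cite{CG}, we make $\eu(E)$ invertible by adjoining to $\T$ a factor $\CC^*$ that scales $E$ and acts trivially on $W$. This does not change $X^\T$. The factor is removed in \S\ref{limit}.

\subsection{Coefficients}
Let $K$ be the fraction field of $H^*_\T(\mathrm{pt})$. The ring $H:=H^*_\T(X)\otimes K$ has a basis of idempotents $\phi_\mu$, $\mu\in X^\T$, and the twisted pairing is
\[
(\gamma,\delta)=\sum_\mu\frac{\gamma|_\mu\,\delta|_\mu}{e_\mu},
\qquad e_\mu:=\frac{\eu(T_\mu X)}{\eu(E|_\mu)} .
\]
Let $\bt=\sum_i t_i\tilde\gamma_i$, where the $t_i$ are formal variables and the $\tilde\gamma_i$ are any finitely many classes in $H^*_\T([W/\G])$. For a vector space $V$, let $V[[q,t]]$ consist of the formal sums of monomials $q^\beta t_{i_1}\cdots t_{i_k}$, with $\beta$ effective and coefficients in $V$. Such a monomial has degree $\beta(L)+k$. On each moduli space or graph space put
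\[
\Omega:=\eu(\pi_*f^*E)\prod_{j=1}^k\hat{ev}_j^*(\bt).
\]

\subsection{Graph spaces}
Let $\CC^*$ act on $\PP^1$ with tangent weights $z$ at $0$ and $-z$ at $\infty$. Let $F_{k,\beta}\subset QG_{0|k}(\beta)$ be the part of the $\CC^*$-fixed locus on which there is no node, marking or base point over $\infty$. Evaluation at $\infty$ is a proper map $ev_\bullet:F_{k,\beta}\to X$. Set
\begin{equation}\label{J}
\JJ^{\theta,\ke}(z):=\frac1{\eu(E|_X)}\sum_{k,\beta}\frac{q^\beta}{k!}\,
(ev_\bullet)_*\frac{\Omega\cap[F_{k,\beta}]^\vir}{\eu(N^\vir_{F_{k,\beta}})}
\in H((1/z))[[q,t]].
\end{equation}
The sum is the series $\tilde\JJ^{\theta,\ke,E}$ of \cite{BigI}. The prefactor is the usual normalization of a twisted theory, which makes the constant term $\one$. The big $I$-function is the case where $\theta$ and $\ke$ are both very small.

\subsection{The Lagrangian cone}\label{cone}
Let $\bs=\sum_\mu s_\mu\phi_\mu$ with formal variables $s_\mu$. The $E$-twisted Gromov--Witten invariants of $X$ define an operator $S_\bs(z)$ by
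\[
(\gamma,S_\bs(z)\delta)=(\gamma,\delta)+\sum_{(k,\beta)\ne(0,0)}\frac{q^\beta}{k!}
\Bigl\langle\frac{\gamma}{z-\psi},\delta,\bs,\dots,\bs\Bigr\rangle_{0,2+k,\beta}.
\]
The WDVV and string equations give the well-known identities \cite[\S1]{G2}
\begin{equation}\label{GW}
(S_\bs(z)\gamma,S_\bs(-z)\delta)=(\gamma,\delta),\qquad
S_\bs(z)\one=\one+\bs/z+O(1/z^2).
\end{equation}
The Lagrangian cone of the twisted theory is ruled by the spaces $zS_\tau(-z)H[z]$; see \cite{CG,G3} and \cite[Appendix B]{CCIT}. Precisely, if $\tau\in H[[q,t]]$ has constant term $0$ and $P\in H[z][[q,t]]$ has constant term $\one$, then $-zS_\tau(-z)P(-z)$ is a point of the cone. As is customary, a series $J(z)$ with constant term $\one$ is said to \emph{lie on the cone} if $-zJ(-z)$ is a point of it.

\subsection{Results}

\begin{Thm}\label{main}
Suppose that $X^\T$ is finite. Let $(\theta,\ke)$ be any stability condition, possibly asymptotic, and let $E$ be as in \S\ref{twist}. There are $\tau\in H[[q,t]]$ and $P\in H[z][[q,t]]$, with constant terms $0$ and $\one$, such that
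\[
\JJ^{\theta,\ke}(z)=S_\tau(z)P(z).
\]
In particular, $\JJ^{\theta,\ke}$ lies on the Lagrangian cone of the $\T$-equivariant $E$-twisted Gromov--Witten theory of $X$.
\end{Thm}

This contains \cite[Theorem 3.3]{BigI}. Both $\tau$ and $P$ are generating series of quasimap invariants, given by \eqref{tau} and \eqref{P} below.

\section{Proof of Theorem \ref{main}}

Everything in \S\S\ref{Sop}--\ref{blocks} applies also to the Gromov--Witten condition with $\bs$ in place of $\bt$.

\subsection{The $\bS$-operator}\label{Sop}
By a \emph{locus} we mean an open and closed substack $Z\subset Q^\T$ which is preserved by renumbering the light markings. Its part $Z_d$ of degree $d$ is proper, since $ev_1$ is proper. For a class $\alpha$ on $Z$, also invariant under renumbering, write
\[
\int_Z\alpha:=\sum_{k,\beta}\frac{q^\beta}{k!}\int_{[Z\cap Q_{2|k}(\beta)]^\vir}\frac{\alpha\,\Omega}{\eu(N^\vir)} .
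\]
The terms of degree $d$ come from $Z_d$. Integrals over products of loci are defined factor by factor. Put
\[
\lla\gamma\psi^a,\delta\rra:=\int_{Q^\T}\psi_1^a\,ev_1^*\gamma\;ev_2^*\delta ,
\]
and define the operator $\bS(z)$ by
\begin{equation}\label{S}
(\gamma,\bS(z)\delta)=(\gamma,\delta)+\lla\frac{\gamma}{z-\psi},\delta\rra .
\end{equation}
For the Gromov--Witten condition it is $S_\bs(z)$.

\begin{Lemma}\label{cut}
Let $Z,Z',Z''$ be loci such that $ev_2|_{Z'}$ and $ev_1|_{Z''}$ are constant with value $\mu$. Suppose that a fixed point of $D_j$ belongs to $Z$ exactly when its two sides belong to $Z'$ and $Z''$. Then
\[
\int_Z\alpha\,D_j=e_\mu\int_{Z'\times Z''_j}\gl^*\alpha .
\]
\end{Lemma}

\begin{proof}
Sum \eqref{split} over the distributions that make up $D_j$, and keep the terms supported on $Z$. By hypothesis they come from $Z'\times Z_j''$, where $\Delta^!$ is multiplication by $\eu(T_\mu X)$. The normalization sequence at the node gives $\gl^*\Omega=\Omega'\Omega''/\eu(E|_\mu)$. Finally, the $\binom k{k'}$ distributions of the light markings turn $1/k!$ into $1/(k'!\,k''!)$.
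\end{proof}

\subsection{Cutting into blocks}
At a point of $Q^\T$, a torus finitely covering $\T$ acts on $C$ so that $f$ is equivariant. Being connected, it preserves each component and fixes each node, marking and base point. The \emph{spine} of $C$ is the chain of components leading from $x_1$ to $x_2$. Each of them has an entry point and an exit point, which map to $X^\T$. The tangent weights there are $w$ and $-w$ for a rational character $w$ of $\T$, the \emph{weight} of the component.

Cut $C$ at each node joining two spine components of different weights. The resulting pieces, side branches included, are the \emph{blocks}. Each block is again a point of $Q^\T$. The \emph{type} of the quasimap is the sequence
\[
\Gamma=(\mu_0,w_1,\mu_1,\dots,w_n,\mu_n),\qquad w_i\ne w_{i+1},
\]
where the $i$th block has weight $w_i$ and its ends map to $\mu_{i-1}$ and $\mu_i$.

A node between two blocks has smoothing weight $w_{i+1}-w_i\ne0$, so it is not smoothed in any family of fixed quasimaps. Weights and fixed points are discrete, so the type is locally constant. Hence the quasimaps of type $\Gamma$ form a locus $Z_\Gamma$. For $n=1$ we denote it by $B(\mu_0,w_1,\mu_1)$. On $B(\mu,w,\nu)$ we have
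\[
\psi_1=-w+\bar\psi_1,\qquad\psi_2=w+\bar\psi_2,
\]
where the non-equivariant classes $\bar\psi_i$ are nilpotent in each degree.

Let $B_i=B(\mu_{i-1},w_i,\mu_i)$, and mark the classes on $B_i$ with a superscript $(i)$. We claim that
\begin{equation}\label{chain}
\int_{Z_\Gamma}\frac1{z-\psi_1}
=\int_{B_1\times\dots\times B_n}\frac1{z-\psi_1^{(1)}}
\prod_{i=1}^{n-1}\frac{e_{\mu_i}}{-\psi_2^{(i)}-\psi_1^{(i+1)}} .
\end{equation}
For $n\ge2$, let $Z$ be the part of $Z_\Gamma$ where the last $n-1$ blocks have total degree $j$. It lies in $D_j$, and the class of $D_j$ restricts on it to $-\psi_2^{(1)}-\psi_1^{(2)}$. This is $w_2-w_1$ plus a nilpotent class, so it is invertible. Apply Lemma \ref{cut} to the integrand divided by $D_j$, and sum over $j$. This splits off the first block, and repeating the step gives \eqref{chain}.

By definition, $(\phi_\mu,(\bS(z)-\mathrm{Id})\phi_\nu)$ is the sum of \eqref{chain} over all types with $\mu_0=\mu$ and $\mu_n=\nu$. Expand the right side of \eqref{chain} in the classes $\bar\psi$. In each degree finitely many terms are nonzero, and the coefficients of the expansion depend only on $\Gamma$, $z$ and the $e_\mu$. We obtain:

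\begin{Prop}\label{universal}
The matrix entries of $\bS(z)$ are power series in the block integrals
\[
\int_{B(\mu,w,\nu)}\bar\psi_1^a\bar\psi_2^b\qquad(a,b\ge0),
\]
with coefficients independent of the stability condition and of $\bt$.
\end{Prop}

\subsection{The block integrals}\label{blocks}

\begin{Lemma}\label{edge}
The block integrals with $w\ne0$ are independent of the stability condition and of $\bt$.
\end{Lemma}

\begin{proof}
On a spine component of nonzero weight, the only fixed points are the entry and exit points. A block of weight $w\neq 0$ therefore has no side branch, light marking or base point. So it lies in the open substack $U\subset Q$ of chains from $x_1$ to $x_2$ which map to $X$ and have no light marking. On such a chain $\omega_C(x_1+x_2)$ is trivial, and every stability condition says just that no component is contracted. Thus $U$ and its obstruction theory are the same for all stability conditions, and $\Omega|_U$ does not involve $\bt$.
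\end{proof}

A spine component of weight zero is fixed pointwise, so away from its base points it maps to a single point of $X^\T$. Hence $B(\mu,0,\nu)$ is empty unless $\mu=\nu$. Put
\[
B_\mu:=B(\mu,0,\mu),\qquad u_\mu:=e_\mu\int_{B_\mu}1\in K[[q,t]].
\]

\begin{Lemma}\label{vertex}
For all $a,b\ge0$,
\[
e_\mu\int_{B_\mu}\psi_1^a\psi_2^b=\frac{u_\mu^{a+b+1}}{a!\,b!\,(a+b+1)} .
\]
\end{Lemma}

\begin{proof}
Call the left side $c_{a,b}$. It has no constant term, and exchanging $x_1$ with $x_2$ shows that $c_{a,b}=c_{b,a}$. Let $\partial$ be the derivation of $K[[q,t]]$ that multiplies each monomial by its degree. It is injective on series without constant term.

On $B_\mu$ both evaluation maps equal $\mu$, so Lemma \ref{divisor} reads $d\,\psi_1=\sum_j jD_j$ in degree $d$. Multiply by $e_\mu\psi_1^a\psi_2^b$ and integrate, using Lemma \ref{cut} with $Z=Z'=Z''=B_\mu$. The result is
\[
\partial c_{a+1,b}=c_{a,0}\,\partial c_{0,b}.
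\]
For $b=0$, induction on $a$ gives $c_{a,0}=u_\mu^{a+1}/(a+1)!$. By symmetry $c_{0,b}=u_\mu^{b+1}/(b+1)!$. Then
\[
\partial c_{a+1,b}=\frac{u_\mu^{a+b+1}\,\partial u_\mu}{(a+1)!\,b!},
\]
which gives the remaining cases.
\end{proof}

\subsection{Comparison of $S$-operators}

\begin{Prop}\label{compare}
There is a unique $\tau\in H[[q,t]]$ without constant term such that $\bS(z)=S_\tau(z)$. It is given by
\begin{equation}\label{tau}
(\gamma,\tau)=\lla\gamma,\one\rra\qquad(\gamma\in H).
\end{equation}
\end{Prop}

\begin{proof}
Let $u_\mu^{\mathrm{GW}}(\bs)$ be the series $u_\mu$ for the Gromov--Witten condition. There the part of $B_\mu$ with $\beta=0$ is $\coprod_{k\ge1}\overline M_{0,2+k}\times\{\mu\}$, and only $k=1$ contributes to the integral of $1$. Hence
\[
u_\mu^{\mathrm{GW}}(\bs)=s_\mu+g_\mu(\bs),
\]
where every term of $g_\mu$ has $\beta\ne0$. The equations $\tau_\mu=u_\mu-g_\mu(\tau)$ can therefore be solved degree by degree. This gives $\tau=\sum\tau_\mu\phi_\mu$, without constant term, such that $u_\mu^{\mathrm{GW}}(\tau)=u_\mu$ for all $\mu$.

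By Lemmas \ref{edge} and \ref{vertex}, each block integral for $(\theta,\ke)$ equals the corresponding Gromov--Witten block integral at $\bs=\tau$. Proposition \ref{universal} now gives $\bS(z)=S_\tau(z)$. Apply this equality to $\one$ and compare coefficients of $1/z$, using \eqref{GW}. This yields \eqref{tau}, and with it uniqueness.
\end{proof}

\subsection{The $P$-series}\label{Pseries}
Let $x$ be the heavy marking of $QG_{1|k}(\beta)$ and $ev$ its evaluation map to $X$. Let $p_\infty$ be the pull-back under $\varphi(x)$ of the equivariant class of $\infty\in\PP^1$. Define
\begin{equation}\label{P}
P(z):=\frac1{\eu(E|_X)}\sum_{k,\beta}\frac{q^\beta}{k!}\,
ev_*\bigl(p_\infty\,\Omega\cap[QG_{1|k}(\beta)]^\vir\bigr).
\end{equation}
The map $ev$ is proper and $\CC^*$ acts trivially on $X$, so each push-forward lies in $H^*_\T(X)[z]$. Thus $P\in H[z][[q,t]]$. Its constant term comes from $QG_{1|0}(0)=X\times\PP^1$ and equals $\one$.

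\begin{Lemma}\label{graph}
For $\gamma\in H$ we have $(P(z),\gamma)=(\JJ^{\theta,\ke}(z),\bS(-z)\gamma)$.
\end{Lemma}

\begin{proof}
Compute \eqref{P} by $\CC^*$-localization. The class $p_\infty$ restricts to $0$ if $x$ lies over $0$, and to $-z$ if $x$ lies over $\infty$. In the second case there are two possibilities.

If $x\in C_0$, then nothing else lies over $\infty$. Near such a point $QG_{1|k}(\beta)$ is an open substack of $QG_{0|k}(\beta)\times\PP^1$, and the fixed locus in question is $F_{k,\beta}\times\{\infty\}$. The extra normal direction has weight $-z$ and cancels $p_\infty$. By \eqref{J}, these loci contribute $(\JJ^{\theta,\ke}(z),\gamma)$.

Otherwise $\infty\in C_0$ is a node. Cutting it gives a fixed point of the first kind and a point of $Q$, with $x_1$ at the node and $x_2=x$. All pairs with matching evaluations occur. The boundary divisor of the node restricts to the invertible class $-z-\psi_1$. Divide \eqref{split} by this class, and split $\Omega$ and $1/k!$ as in Lemma \ref{cut}. These loci then contribute
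\[
\lla\frac{\JJ^{\theta,\ke}(z)}{-z-\psi},\gamma\rra .
\]
By \eqref{S}, the two contributions add up to $(\JJ^{\theta,\ke}(z),\bS(-z)\gamma)$.
\end{proof}

Proposition \ref{compare}, Lemma \ref{graph} and \eqref{GW} give, for all $\gamma\in H$,
\[
(\JJ^{\theta,\ke}(z),S_\tau(-z)\gamma)=(P(z),\gamma)=(S_\tau(z)P(z),S_\tau(-z)\gamma).
\]
The operator $S_\tau(-z)$ is invertible and the pairing is nondegenerate, so $\JJ^{\theta,\ke}(z)=S_\tau(z)P(z)$. This proves Theorem \ref{main}.\qed

\subsection{Non-equivariant limit}\label{limit}
By \S\ref{twist}, evaluation of sections at a heavy marking, or at $\infty$ in the case of $F_{k,\beta}$, is a surjection $\pi_*f^*E\to ev^*E$. The quotient $\eu(\pi_*f^*E)/ev^*\eu(E)$ is therefore the Euler class of a vector bundle. It follows that the expansions in $1/z$ of $\JJ^{\theta,\ke}$, $P$, $\bS$ and $S$ are given by proper push-forwards to $X$ in which no parameter of $\T$ is inverted. By \eqref{tau}, the same is true of $\tau$.

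We may thus set the parameter of the auxiliary factor of \S\ref{twist} equal to zero in the identity $\JJ^{\theta,\ke}=S_\tau P$, which gives the theorem for the original torus. If $X$ is projective, then $H^*_\T(X)$ is free over $H^*_\T(\mathrm{pt})$. The identity then holds without localization and specializes to the non-equivariant theory.

\end{document}
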